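\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nH}{\mathbb{H}}
\newcommand{\nV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Dissipativity of a two-layer model]{A short proof of dissipativity
for a two-layer model of baroclinic quasi-geostrophic turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-layer quasi-geostrophic beta-plane model driven by a
uniform vertical shear, with dissipation $\nu(-\Delta)^m\psi$. Farhat,
Panetta, Titi and Ziane proved that, for $m>5/2$, its solutions that are
odd in the meridional variable have a finite-dimensional global attractor
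and an inertial manifold. We give a simpler proof. The rate at which the
shear produces enstrophy equals the advection term of the upper layer
tested against the coordinate $y$. Approximating $y$ by a smooth function
therefore gives an absorbing ball from one differential inequality. The
dimension of the attractor is estimated by Bessel's inequality, with no
Lieb--Thirring inequality. The attractor is obtained for all $m>2$, and
the bound on its dimension is improved.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to prove, by a short argument, that a
standard model of baroclinic turbulence has finite-dimensional long-time
dynamics. The model goes back to Phillips \cite{Ph}, and its doubly
periodic form to Haidvogel and Held \cite{HH}. The computations of Panetta
\cite{Pa} indicated that its solutions saturate, although the imposed shear
is an unlimited source of energy. In non-dimensional variables, the
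deviations $\psi_i$ and $q_i$ of the stream functions and potential
vorticities from the shear flow satisfy
\begin{subequations}\label{model}
\begin{align}
\partial_tq_1+J(\psi_1,q_1)&=-\partial_xq_1-(\beta+\tfrac12)\partial_x\psi_1
 +\kappa_T\hat\psi+\nu A^m\psi_1,\label{upper}\\
\partial_tq_2+J(\psi_2,q_2)&=-(\beta-\tfrac12)\partial_x\psi_2
 +\kappa_MA\psi_2-\kappa_T\hat\psi+\nu A^m\psi_2,\label{lower}\\
q_1=-A\psi_1-\hat\psi,\qquad q_2&=-A\psi_2+\hat\psi,\qquad
 \hat\psi=\tfrac12(\psi_1-\psi_2).
\end{align}
\end{subequations}
Here $A=-\Delta$ and
$J(f,g)=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$. The unknowns
are periodic and have mean zero on $\Omega=[-L/2,L/2]^2$. We assume
throughout that
\[
L\ge1,\qquad \nu>0,\qquad \beta\in\mathbb R,\qquad
\kappa_T,\kappa_M\ge0,\qquad m>2 .
\]
The computations in \cite{Pa} use $m=3$.

Attractors for multi-layer models without an imposed shear were constructed
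by Bernier \cite{Be}. In the presence of the shear, global well-posedness
was proved by Onica and Panetta \cite{OP} and, in a channel, by Cai,
Hernandez, Ong and Wang \cite{CHOW}. Bounds that are uniform in time are
due to Farhat, Panetta, Titi and Ziane \cite{FPTZ}. For $m>5/2$ and
solutions odd in $y$, they proved that \eqref{model} has an absorbing ball
and a compact connected global attractor, both for $q\in L^2$ and for
$\psi\in H^1$. They also bounded the Hausdorff and fractal dimensions of
the attractor and obtained an inertial manifold. We reprove all of these
statements in Theorems \ref{attractor}, \ref{dimension} and
\ref{manifold}, without using any result of \cite{FPTZ}.

The proof in \cite{FPTZ}, the only earlier one that we know, adapts the
treatment of the Kuramoto--Sivashinsky equation by Nicolaenko, Scheurer and
Temam \cite{NST}. A background flow built from the Dirichlet kernel is
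subtracted from $\psi_1$. The indefinite term in the new energy equation is
estimated by Fourier analysis on each line $x=\mathrm{const}$. The
resulting energy bound is then inserted into a second estimate, for the
enstrophy. The dimension bound uses two Lieb--Thirring inequalities, one of
which is proved for the purpose.

Our proof rests on an identity. The shear feeds the energy and the
enstrophy at the same rate $F$, and for odd solutions
\[
F=\int_\Omega y\,J(\psi_1,q_1)\,dxdy .
\]
Thus advection removes from $\int_\Omega yq_1$ exactly what the shear adds
to the enstrophy. The viscous term cannot be tested against $y$, which is
discontinuous on the torus, so we use a smooth $\varphi(y)$ in its place.
The error is $\int_\Omega(y-\varphi)J(\psi_1,q_1)$, and the enstrophy
dissipation absorbs it for \emph{every} $\varphi$ close enough to $y$ in
$L^2$. This gives the absorbing ball for $q$ in one step. There is no
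change of unknowns and no profile to construct. One product estimate,
\eqref{bilinear}, serves for the absorbing ball, for the differentiability
of the semigroup and for the inertial manifold. In the dimension estimate,
Bessel's inequality replaces both Lieb--Thirring inequalities.

Several of the ideas are borrowed. Adding a linear term to a quadratic
functional is a form of the background method of Hopf \cite{Ho} and of
\cite{NST}; this point of view is explained in \cite{Ch,GF}. The particular
$\varphi$ that we use in section 6 to compute constants is, up to a
translation, the profile of \cite{FPTZ}. The identity for $F$ expresses the
classical balance of zonal momentum, and Shepherd \cite{Sh} combined
momentum and enstrophy to bound the saturation of baroclinic instability.
Estimating a trace by a Hilbert--Schmidt norm is a standard device. What we
add is the observation that, combined in this way, these ideas remove the
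technical steps listed above.

In section 2 we recall the linear instability and show that the symmetry
assumption cannot be dropped; nothing later depends on that section.
Section 3 fixes the notation, and section 4 treats well-posedness. The main
argument is in section 5. Section 6 bounds the dimension of the attractor,
and section 7 constructs the inertial manifold.

\section{The linear problem}

Omit from \eqref{model} the Jacobians and, for the moment, the dissipation.
Let $k,l\in(2\pi/L)\mathbb Z$ with $k\ne0$, put $\mu=k^2+l^2$, and look for
solutions with $\psi_1\pm\psi_2=p_\pm e^{ik(x-t/2-zt)+ily}$. The sum and
the difference of the two equations are
\[
(\mu z+\beta)p_+=\tfrac12\mu\,p_-,\qquad
((\mu+1)z+\beta)p_-=\tfrac12(\mu-1)p_+ .
\]
The resulting quadratic equation for $z$ has discriminant
$\beta^2-\mu^2(1-\mu^2)$; this is the classical criterion for the Phillips
model. If $|\beta|<1/2$, the discriminant is negative for $\mu$ near
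$2^{-1/2}$. For large $L$ such a $\mu$ occurs both with $l=2\pi/L$ and with
$l=0$. The growing modes survive small dissipation, since the eigenvalues
of a $2\times2$ matrix depend continuously on its entries. The modes with
$l=\pm2\pi/L$ combine into one that is odd in $y$. For $l=0$ both Jacobians
vanish. We obtain the following.

\begin{proposition}
Let $|\beta|<1/2$, let $L$ be large, and let $\nu,\kappa_T,\kappa_M$ be
sufficiently small. Then the zero solution is linearly unstable in the
class of functions odd in $y$. Outside this class, the nonlinear system
\eqref{model} has exponentially growing solutions.
\end{proposition}

\begin{remark}
Growing solutions of this kind are familiar in homogeneous convection
\cite{CDG}. A restriction on the signs of the damping coefficients is
needed too. If $\kappa_M=0$ and $\kappa_T<-\nu(2\pi/L)^{2m}$, the solution
with initial value $\psi_1=-\psi_2=\sin(2\pi y/L)$ grows exponentially. The
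estimates of \cite{FPTZ} use $\kappa_T>0$ and $\kappa_M\ge0$.
\end{remark}

\section{Function spaces and notation}

From now on $\psi=(\psi_1,\psi_2)$ and $q=(q_1,q_2)$ are odd in $y$. This
is consistent with \eqref{model}, because the Jacobian of two odd functions
is odd. The letter $C$ denotes positive constants that depend only on $m$,
and $C_*$ denotes positive constants that may depend on all the parameters
of the model.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$, and $\|f\|_s=\|A^{s/2}f\|$, with the zero Fourier mode
omitted. Then $\|f\|_r\le L^{s-r}\|f\|_s$ for $r\le s$. Let $\nV^s$ be the
space of pairs of periodic distributions, odd in $y$, with finite norm
$\|\cdot\|_s$, and let $\nH=\nV^0$. Define
\[
K\psi=(\hat\psi,-\hat\psi),\qquad N=A+K,\qquad M=A^mN^{-1},
\]
so that $q=-N\psi$. The operator $K$ is an orthogonal projection that
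commutes with $A$, and $A\le N\le2L^2A$. In particular, $\psi\in\nV^1$
means the same as $q\in\nV^{-1}$. We denote by $\nV$ the space $\nV^{m-1}$
with the norm given by $\|q\|_{\nV}^2=(Mq,q)=(A^m\psi,N\psi)$. It satisfies
\begin{equation}\label{norms}
\|\psi\|_{m+1}\le\|q\|_{\nV}\le\|q\|_{m-1}\le2L\|q\|_{\nV}.
\end{equation}

The space $\nH$ has an orthonormal basis $(e_n)_{n\ge1}$ of the form
$(f,\pm f)/\sqrt2$, where $f$ is a normalized product of a sine or cosine
in $x$ and a sine in $y$. We have
\[
Ae_n=\mu_ne_n,\qquad Ne_n=\omega_ne_n,\qquad Me_n=\sigma_ne_n,
\]
with $\omega_n=\mu_n+\|Ke_n\|^2$ and $\sigma_n=\mu_n^m/\omega_n$. We order
the basis so that $\mu_n$ is nondecreasing. Then $\mu_1=(2\pi/L)^2$, and
counting lattice points gives
\begin{equation}\label{basis}
C^{-1}n\le L^2\mu_n\le Cn,\qquad
\|\nabla e_n\|_{L^\infty}\le CL^{-1}\mu_n^{1/2}.
\end{equation}

For $\chi=-N^{-1}u$, set $B(u,v)=(J(\chi_1,v_1),J(\chi_2,v_2))$. We have
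\begin{equation}\label{div}
J(f,g)=\partial_y(g\,\partial_xf)-\partial_x(g\,\partial_yf).
\end{equation}
Hence $(J(f,g),h)$ is antisymmetric in its three arguments, and
$(B(u,v),v)=0$. Since $m-1>1$, the space $H^{m-1}$ is an algebra. By
scaling, $\|fg\|_{m-1}\le CL^{m-2}\|f\|_{m-1}\|g\|_{m-1}$ for $f,g$ of mean
zero. Together with \eqref{div} and \eqref{norms}, this gives
\begin{equation}\label{bilinear}
\|B(u,v)\|_{m-2}\le CL^{m-2}\|\chi\|_m\|v\|_{m-1}
\le C_0L^m\|u\|_{\nV}\|v\|_{\nV},
\end{equation}
where $C_0$ depends only on $m$. System \eqref{model} now reads
\begin{equation}\label{abstract}
\partial_tq+\nu Mq+\Lambda q+B(q,q)=0,\qquad
\Lambda q=(\partial_xq_1,0)+\Lambda_0q,
\end{equation}
where the operator
\[
\Lambda_0q=\big((\beta+\tfrac12)\partial_x\psi_1,\
(\beta-\tfrac12)\partial_x\psi_2-\kappa_MA\psi_2\big)-\kappa_TK\psi
\]
is bounded on every $\nV^s$.

\section{Global existence of solutions}

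This section follows the usual theory of the two-dimensional Navier--Stokes
equations \cite{T}. We introduce the energy and the flux
\[
E=(N\psi,\psi),\qquad
F=-(\partial_x\psi_1,q_1)=(\partial_x\psi_2,q_2)
=\tfrac12(\psi_1,\partial_x\psi_2).
\]
The three expressions for $F$ agree by the definition of $q$. Testing
\eqref{model} with $-\psi$ gives
\begin{equation}\label{energy}
\frac12\frac{dE}{dt}+\nu\|\psi\|_m^2+2\kappa_T\|\hat\psi\|^2
+\kappa_M\|\psi_2\|_1^2=F.
\end{equation}
When we test with $q$, the terms with $\partial_x$ contribute
$(\beta+\frac12)F-(\beta-\frac12)F=F$. The damping terms contribute
$-\kappa_T(K\psi,N\psi)\le0$ and
$\kappa_M(A\psi_2,\hat\psi-A\psi_2)\le\frac14\kappa_M\|\hat\psi\|^2$.
Therefore
\begin{equation}\label{enstrophy}
\frac12\frac{d}{dt}\|q\|^2+\nu\|q\|_{\nV}^2
\le F+\frac{\kappa_M}{4}\|\hat\psi\|^2.
\end{equation}
Testing \eqref{abstract} with $Mq$, and using \eqref{bilinear} and Young's
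inequality, we find
\begin{equation}\label{strong}
\frac{d}{dt}\|q\|_{\nV}^2+\nu\|Mq\|^2
\le C_*(1+\|q\|_{\nV}^2)\|q\|_{\nV}^2.
\end{equation}
All three relations hold for the Galerkin approximations in the basis
$(e_n)$. Note that $|F|+\|\hat\psi\|^2\le C_*E\le C_*\|q\|^2$.

Let $\psi(0)\in\nV^1$ and $T>0$. By \eqref{energy}, the approximations to
$\psi$ are bounded in $L^\infty(0,T;\nV^1)\cap L^2(0,T;\nV^m)$. Since
$\|\nabla f\|_{L^\infty}\le C_*\|f\|_m$ and $\|q\|\le C_*\|\psi\|_m$,
antisymmetry gives $\|B(q,q)\|_{-m}\le C_*\|\psi\|_1\|\psi\|_m$. So
$\partial_tq$ is bounded in $L^2(0,T;\nV^{-m})$. By the Aubin--Lions lemma
a subsequence converges in $L^2(0,T;\nV^2)$ to a solution
$\psi\in C([0,T];\nV^1)\cap L^2(0,T;\nV^m)$. For the difference
$\delta\psi$ of two such solutions, the energy equation has the one extra
term
\[
\sum_i(J(\psi_i,\delta q_i),\delta\psi_i)
\le C_*\|\psi\|_m\|\delta\psi\|_1\|\delta\psi\|_m .
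\]
Young's and Gronwall's inequalities give uniqueness and continuous
dependence in $\nV^1$. We write $q(t)=S(t)q(0)$.

If $q(0)\in\nH$, then \eqref{enstrophy} bounds $q$ in
$L^\infty(0,T;\nH)\cap L^2(0,T;\nV)$. By antisymmetry and \eqref{bilinear},
$\|B(q,q)\|_{\nV'}\le C_*\|q\|_{\nV}\|q\|$. Thus
$\partial_tq\in L^2(0,T;\nV')$, so $q\in C([0,T];\nH)$ and the solution
itself satisfies \eqref{enstrophy}. If $q(0)\in\nV$, then \eqref{strong}
likewise gives $q\in C([0,T];\nV)$, with a bound in terms of $T$ and
$\|q(0)\|_{\nV}$. These bounds also give smoothing. For data in a bounded
subset of $\nV^{-1}$, \eqref{energy} bounds $\|q\|$ at some time in
$(0,1)$. Next, \eqref{enstrophy} bounds $\|q\|_{\nV}$ at some time in
$(1,2)$. Finally, \eqref{strong} bounds $\|q(2)\|_{\nV}$.

Now let $q(0)\in\nH$ and consider the linearized equation
\begin{equation}\label{linearized}
\partial_t\theta+\nu M\theta+\Lambda\theta+B(q,\theta)+B(\theta,q)=f.
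\end{equation}
By \eqref{bilinear},
\begin{equation}\label{linest}
\frac{d}{dt}\|\theta\|^2+\nu\|\theta\|_{\nV}^2
\le C_*(1+\|q\|_{\nV}^2)\|\theta\|^2+2(f,\theta).
\end{equation}
For $f=0$ and $\theta(0)=\xi\in\nH$, the Galerkin method therefore gives a
unique solution, with $\|\theta(t)\|=O(\|\xi\|)$. The difference
$w=S(t)(q(0)+\xi)-q(t)$ solves \eqref{linearized} with $f=-B(w,w)$, and
$(f,w)=0$. Hence \eqref{linest} and \eqref{bilinear} give
\[
\int_0^T\|f\|\,dt\le C_*\int_0^T\|w\|_{\nV}^2\,dt=O(\|\xi\|^2).
\]
The function $w-\theta$ solves \eqref{linearized} with the same $f$ and
zero initial value. So $\|w-\theta\|=O(\|\xi\|^2)$ on $[0,T]$, again by
\eqref{linest}. The constants depend only on the parameters, $T$ and
$\|q(0)\|$. We collect these facts.

\begin{theorem}\label{wellposed}
System \eqref{model} generates a semigroup $S(t)$ of continuous maps, with
continuous trajectories, on $\nV^{-1}$ and on $\nH$. The map $S(2)$ takes
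bounded subsets of $\nV^{-1}$ to bounded subsets of $\nV$. Orbits starting
in a bounded subset of $\nV$ are uniformly bounded in $\nV$ on finite time
intervals. On bounded subsets of $\nH$, the map $S(t)$ is uniformly
Fr\'echet differentiable, with bounded derivative $\xi\mapsto\theta(t)$.
\end{theorem}

\section{Absorbing sets and attractors}

Let $q(0)\in\nH$, and put
\begin{equation}\label{adef}
c=\frac{\kappa_M}{8(\kappa_T+\nu\mu_1^m)},\qquad a=1+c.
\end{equation}
Since $\|\psi\|_m^2\ge2\mu_1^m\|\hat\psi\|^2$, adding $c$ times
\eqref{energy} to \eqref{enstrophy} removes the last term of
\eqref{enstrophy}:
\begin{equation}\label{sum}
\frac12\frac{d}{dt}\big(\|q\|^2+cE\big)+\nu\|q\|_{\nV}^2\le aF.
\end{equation}

Being odd and periodic, $\psi_1$ and $q_1$ vanish on $y=\pm L/2$. We may
therefore multiply \eqref{div} by $y$ and integrate by parts over $\Omega$
with no boundary term. This gives the key identity
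\begin{equation}\label{key}
(y,J(\psi_1,q_1))=-(\partial_x\psi_1,q_1)=F.
\end{equation}
This is the only essential use of the symmetry.

Smooth odd periodic functions of $y$ approximate $y$ in $L^2(\Omega)$, and
hence in the weaker norm $\|\cdot\|_{2-m}$. Fix any such function
$\varphi(y)$ with
\begin{equation}\label{close}
aC_0L^m\|y-\varphi\|_{2-m}\le\nu/4 .
\end{equation}
When \eqref{upper} is tested with $\varphi$, the terms with $\partial_x$
drop out:
\begin{equation}\label{moment}
\frac{d}{dt}(\varphi,q_1)=-(\varphi,J(\psi_1,q_1))
+(\varphi,\nu A^m\psi_1+\kappa_T\hat\psi).
\end{equation}
Define
\[
\Phi=\tfrac12\big(\|q\|^2+cE\big)+a(\varphi,q_1),\qquad
\rho=a\big(\|\varphi\|_{m-1}+\kappa_T\nu^{-1}\|\varphi\|_{-m-1}\big).
\]
We add $a$ times \eqref{moment} to \eqref{sum} and use \eqref{key}. By
\eqref{bilinear}, \eqref{close} and \eqref{norms},
\begin{align*}
\frac{d\Phi}{dt}+\nu\|q\|_{\nV}^2
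&\le a\big(y-\varphi,J(\psi_1,q_1)\big)
 +a\big(\varphi,\nu A^m\psi_1+\kappa_T\hat\psi\big)\\
&\le\frac\nu4\|q\|_{\nV}^2+\nu\rho\|q\|_{\nV}.
\end{align*}
Thus
\begin{equation}\label{main}
\frac{d\Phi}{dt}+\frac\nu2\|q\|_{\nV}^2\le\nu\rho^2 .
\end{equation}
Moreover,
\[
\tfrac14\|q\|^2-a^2\|\varphi\|^2\le\Phi\le C_*(1+\|q\|^2)
\le C_*(1+\|q\|_{\nV}^2).
\]
So $d\Phi/dt+\gamma\Phi\le C_*$ for some $\gamma>0$ that depends only on
the parameters. Gronwall's lemma yields
\begin{equation}\label{ball}
\|q(t)\|^2\le C_*\big(1+e^{-\gamma t}\|q(0)\|^2\big),\qquad t\ge0.
\end{equation}

This is the absorbing ball in $\nH$. By the smoothing in Theorem
\ref{wellposed}, a closed ball of $\nV$, of radius $R_0$ say, absorbs all
bounded subsets of $\nH$ and of $\nV^{-1}$. That ball is compact in both
spaces, and the two topologies agree on it. A continuous semigroup on a
Hilbert space with a compact absorbing set has a compact connected global
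attractor, namely the $\omega$-limit set of the absorbing set
\cite[Chapter I, Theorem 1.1]{T}. We have proved the following.

\begin{theorem}\label{attractor}
Let $m>2$. The solutions of \eqref{model} that are odd in $y$ satisfy
\eqref{ball}. The system has an absorbing ball and a compact, connected
global attractor $\cA$, both in the phase space $q\in\nH$ and in the phase
space $\psi\in\nV^1$. The attractor is the same in the two cases, and it is
bounded in $\nV$.
\end{theorem}

\section{Upper bound on the dimension of the attractor}

We use the theorem of Constantin, Foias and Temam \cite{CFT},
\cite[Chapter V]{T} in the following form. Suppose that $S(t)$ is uniformly
differentiable on the compact invariant set $\cA$, with bounded derivative
given by the equation $\partial_t\theta=\mathcal L(q(t))\theta$. Put
\[
R_k=\limsup_{t\to\infty}\ \sup_{q(0)\in\cA}\ \frac1t\int_0^t
\sup_{\theta_1,\dots,\theta_k}\sum_{j=1}^k
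(\mathcal L(q(\tau))\theta_j,\theta_j)\,d\tau ,
\]
where $\theta_1,\dots,\theta_k\in\nV$ are orthonormal in $\nH$. If $R_d<0$,
then the Hausdorff dimension of $\cA$ is at most $d$, and its fractal
dimension is at most $d\max_{j\le d}(1+(R_j)_+/|R_d|)$.

The differentiability was shown in Theorem \ref{wellposed}. In
\eqref{linearized}, the term $B(q,\theta)$ and the first term of
$\Lambda\theta$ are skew. Hence
\[
\sum_j(\mathcal L(q)\theta_j,\theta_j)
=-\nu X-\sum_j(\Gamma\theta_j,\theta_j),
\]
where $X=\sum_j\|\theta_j\|_{\nV}^2$ and
$\Gamma\theta=B(\theta,q)+\Lambda_0\theta$. The operator $\Gamma$ is
bounded from $\nV$ to $\nH$, so we may expand $\theta_j$ in the basis
$(e_n)$. We apply the Cauchy--Schwarz inequality, and then Bessel's
inequality for the family $(\theta_j)$:
\[
\Big|\sum_j(\Gamma\theta_j,\theta_j)\Big|
=\Big|\sum_{j,n}(\theta_j,e_n)(\Gamma e_n,\theta_j)\Big|\le\sqrt{XY},
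\qquad Y=\sum_n\frac{\|\Gamma e_n\|^2}{\sigma_n}.
\]
By \eqref{basis},
\[
\|\Gamma e_n\|\le C\omega_n^{-1}\Big(\mu_n^{1/2}
\big(L^{-1}\|q\|_1+|\beta|+1\big)+\kappa_T\|Ke_n\|+\kappa_M\mu_n\Big).
\]
Put $b=1+|\beta|+\kappa_T+\kappa_M$. Since $\omega_n=\mu_n+\|Ke_n\|^2$ and
$m>2$, we get
\[
Y\le C\sum_n\mu_n^{-m}\big(L^{-2}\|q\|_1^2+b^2(1+\mu_n)\big)
\le CL^{2m-2}\big(\|q\|_1^2+L^2b^2\big).
\]
The numbers $t_n=\sum_j(\theta_j,e_n)^2$ lie in $[0,1]$ and have sum $k$.
So \eqref{norms} and \eqref{basis} give
\[
4L^2X\ge\sum_n\mu_n^{m-1}t_n\ge\sum_{n\le k}\mu_n^{m-1}
\ge C^{-1}L^{2-2m}k^m .
\]
Since $-\nu X+\sqrt{XY}\le-\nu X/2+Y/(2\nu)$, it follows that
\begin{equation}\label{trace}
R_k\le-\frac{\nu k^m}{CL^{2m}}+\frac{CL^{2m-2}}{\nu}\big(\zeta+L^2b^2\big),
\end{equation}
where
\[
\zeta=\limsup_{t\to\infty}\sup_{q(0)\in\cA}
\frac1t\int_0^t\|q(\tau)\|_1^2\,d\tau .
\]
Choose $d$ so that, at $k=d$, the first term on the right of \eqref{trace}
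is at least twice the second in absolute value. Then $R_d<0$, and
$(R_j)_+\le|R_d|$ for all $j$.

It remains to bound $\zeta$. The functional $\Phi$ is bounded on $\cA$, and
$\|q\|_1\le2L^{m-1}\|q\|_{\nV}$. Integrating \eqref{main} therefore gives
$\zeta\le8L^{2m-2}\rho^2$. To make $\rho$ explicit, we take for $\varphi$ a
partial sum of the sine series of $y$,
\[
\varphi(y)=\sum_{j=1}^n(-1)^{j+1}\frac{L}{\pi j}\sin\frac{2\pi jy}{L}.
\]
Parseval's identity gives
\[
\|y-\varphi\|_{2-m}\le CL^mn^{3/2-m},\quad
\|\varphi\|_{m-1}\le CL^{3-m}n^{m-3/2},\quad
\|\varphi\|_{-m-1}\le L^{m+3}.
\]
Thus \eqref{close} holds for some $n$ with
$n^{m-3/2}\le C(1+aL^{2m}/\nu)$, and then
$\rho\le Ca\big(L^{3-m}+(a+\kappa_T)L^{m+3}/\nu\big)$. We arrive at the
following bound.

\begin{theorem}\label{dimension}
Let $m>2$, let $a$ be given by \eqref{adef}, and let
$b=1+|\beta|+\kappa_T+\kappa_M$. There is a constant $C$, depending only on
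$m$, such that
\[
\zeta\le Ca^2\Big(L^4+\frac{(a+\kappa_T)^2L^{4m+4}}{\nu^2}\Big),
\]
and such that the following holds. If $d$ is the integer with
\[
d-1<\Big(\frac{CL^{4m-2}}{\nu^2}\big(\zeta+L^2b^2\big)\Big)^{1/m}\le d,
\]
then $\cA$ has Hausdorff dimension at most $d$ and fractal dimension at
most $2d$ in $\nH$.
\end{theorem}

\begin{remark}
Let $\kappa_T>0$, as in \cite{FPTZ}, so that $a\le1+\kappa_M/(8\kappa_T)$.
The formula for $d$ in \cite[Theorem 6.1]{FPTZ} has the same form, with
$L^{4m+2}$ in place of $L^{4m-2}$. The bound for $\zeta$ given there is at
least a constant multiple of $L^4/\kappa_T+L^{4m+8}/\nu^2$. So, up to a
factor depending only on $m$, $\kappa_T$ and $\kappa_M$, our bound is never
larger. For $m=3$ and $\nu\to0$ it gives $d=O(\nu^{-4/3})$, whereas the
formulas of \cite{FPTZ} give $d=O(\nu^{-14/3})$.
\end{remark}

\section{Existence of an inertial manifold}

An inertial manifold is a finite-dimensional Lipschitz manifold that is
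positively invariant and attracts every solution at an exponential rate. As
in \cite{FPTZ}, we verify a spectral gap condition. We use the form due to
Miklav\v{c}i\v{c} \cite{Mi} and Romanov \cite{Ro}.

Let $P$ be a positive self-adjoint operator with compact inverse on a
Hilbert space $Z$, with eigenvalues $s_1\le s_2\le\cdots$. Let
$0\le\alpha<1$, and let $G:D(P^\alpha)\to Z$ be bounded and satisfy
$\|G(u)-G(v)\|_Z\le\ell\|P^\alpha(u-v)\|_Z$. Suppose that, for some $n$,
\begin{equation}\label{gap}
s_{n+1}-s_n>\ell\,(s_{n+1}^\alpha+s_n^\alpha).
\end{equation}
Then the equation $u'+Pu+G(u)=0$ has an invariant Lipschitz graph in
$D(P^\alpha)$ over the span of the first $n$ eigenvectors. Every solution
approaches a solution on this graph in $D(P^\alpha)$, at a fixed
exponential rate.

Let $m>5/2$, and let $O$ be the open ball of radius $R_0+1$ in $\nV$, where
$R_0$ is the absorbing radius from section 5. By Theorem \ref{wellposed}
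and absorption, all orbits starting in $O$ stay in some ball
$\|q\|_{\nV}<R$. Take a smooth function $h$ equal to $1$ on $[0,R]$ and to
$0$ on $[2R,\infty)$, and set
\[
P=\nu M,\qquad \alpha=\frac1{2m-2},\qquad
G(q)=h(\|q\|_{\nV})\big(\Lambda q+B(q,q)\big).
\]
Let $Z=\nV^{m-2}$, with the equivalent norm $\|M^{1/2-\alpha}\cdot\|$. Then
$D(P^\alpha)=\nV$, and $G:\nV\to Z$ is bounded and Lipschitz by
\eqref{bilinear}. By \eqref{basis},
$C_*^{-1}n^{m-1}\le s_n\le C_*n^{m-1}$. If \eqref{gap} failed for every
$n$, we would have $s_{n+1}-s_n\le C_*(1+\ell)n^{1/2}$, and hence
$s_n=O(n^{3/2})$. This is impossible, since $m-1>3/2$. So the truncated
equation has an invariant graph $\widetilde\cM$ as above.

To return to \eqref{model}, let $U$ be the set of data in $\nV$ whose
orbits under $S(t)$ stay in the ball $\|q\|_{\nV}<R$ for all $t\ge0$. This
set contains $O$ and is positively invariant, and the two equations have
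the same orbits in it. It is also open. Indeed, an orbit in $U$ reaches $O$
in finite time. By continuous dependence for the truncated equation, nearby
orbits do the same without leaving the ball.

Thus $\cM=\widetilde\cM\cap U$ is a Lipschitz manifold that is positively
invariant under $S(t)$. Every solution of \eqref{model} eventually
satisfies $\|q\|_{\nV}\le R_0$, and from then on it solves the truncated
equation. The solution on $\widetilde\cM$ that it approaches exponentially
therefore lies eventually in $O$, and hence in $\cM$. This proves the last
result.

\begin{theorem}\label{manifold}
Let $m>5/2$. System \eqref{model}, restricted to periodic functions that
are odd in $y$, has an inertial manifold.
\end{theorem}

\end{document}
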